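\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\title{Leniency Designs When Examiners Remember}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Experts do not meet each case with a blank mind. Asylum judges and loan officers are less likely to approve a case just after approving another (Chen, Moskowitz and Shue 2016). Admissions interviewers mark down an applicant who follows a run of strong ones (Simonsohn and Gino 2013). Decision-makers also learn on the job and manage toward targets. None of this disturbs the random assignment of cases, which is the usual reason for trusting a decision-maker's leniency as an instrument.

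It does disturb the econometrics. Goldsmith-Pinkham, Hull and Koles\'ar (2026), henceforth GHK, recommend the unbiased jackknife instrumental variables estimator (UJIVE) of Koles\'ar (2013). They propose that the assignment process should determine both what is left out and how standard errors are clustered, and note that the clustering argument has not been formalized with many examiners. The leading theory assumes that decisions are independent across cases (Mikusheva and Sun 2022; Yap 2025), or across clusters that can be left out (Frandsen, Leslie and McIntyre 2025; Koles\'ar et al.\ 2026). But memory can tie together an examiner's whole docket, and leaving out the docket leaves nothing with which to measure her leniency. What does random assignment deliver when examiner behavior is left unmodeled?

This paper gives an exact answer in the benchmark of constant effects, homoskedastic errors and known assignment probabilities. First, every estimator that is unchanged when the order of cases is reversed is inconsistent under some form of memory. This covers UJIVE and its usual alternatives. In the worst case, none of them improves at all on two-stage least squares (2SLS). Second, an estimator that uses the order of cases is consistent for every form of memory. The best variance that can be guaranteed is proportional to $1/(F-1-\log F)$, where $F$ is the first-stage statistic. This is less than twice the variance that UJIVE has when there is no memory. Third, if examiners can also react to cases that arrive later, no estimator is consistent. Table~\ref{tab} collects the formulas.

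Past-only instruments remain valid outside the benchmark, with heterogeneous effects, unknown assignment probabilities and any number of randomization cells. They admit a finite-sample confidence set and, under a stability condition, conventional non-clustered standard errors. The main text explains these results, and the appendix states and proves them.

\begin{table}[ht]
\centering\small
\caption{Precision of a Leniency Design}\label{tab}
\begin{tabular}{llll}
\toprule
Decisions may depend on & Estimators & Squared error scale & Source\\
\midrule
The current case & UJIVE & $\dfrac{\sigma^2}{vK}\,\dfrac{F+r^2}{(F-1)^2}$ & GHK\\[10pt]
Earlier cases too & All & $\dfrac{\sigma^2}{vK}\,\dfrac{1}{F-1-\log F}$ & Theorem \ref{th:bound}\\[10pt]
Earlier cases too & Reversal-invariant & $\sigma^2/(vF)$ & Theorem \ref{th:rev}\\[4pt]
Later cases too & All & $\sigma^2/(vF)$ & Theorem \ref{th:rev}\\
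\bottomrule
\end{tabular}

\smallskip
\parbox{0.92\textwidth}{\footnotesize Notes: $K$ is the number of instruments, $\sigma^2$ the outcome error variance, $v$ the treatment variance, and $r$ the correlation between outcome and first-stage errors. The first two rows are asymptotic variances. The last two are squared errors that persist as $K$ grows, and are for $F\geq3$. The last three rows are minimax values.}
\end{table}

\section*{Motivating Example: Examiners with a Grudge}

Suppose patent applications are randomly assigned to many examiners, each of whom handles a large number $m$ of them. A quarter of the applications are hopeless and are always denied. The rest are sound. Firms with sound applications go on to innovate ($y_i=1$) and the others do not ($y_i=0$), whatever the examiner decides. Granting a patent ($x_i=1$) therefore has no effect on anyone.

Each hopeless application irritates its examiner, who makes up for it by denying one later sound application. She grants all others. Her backlog of grudges stays small, so an examiner who draws $H$ hopeless applications grants about $m-2H$ patents and has $m-H$ innovators. Across examiners, each additional grant comes with half an additional innovator. The 2SLS estimate is thus about $1/2$. The variance of the number of grants is about $3m/4$, three times its binomial value, so the first-stage $F$ statistic is about 3.

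The jackknife does not help. Per case, the covariance of docket totals is $3/8$ and the variance of grants is $3/4$. UJIVE subtracts the own-observation terms, $1/8$ and $1/4$, and reports
\[
\frac{3/8-1/8}{3/4-1/4}=\frac12 .
\]
Yet assignment is random and the exclusion restriction holds. The trouble is that application $i$ leaves a mark on its examiner's later decisions, and those decisions make up the leave-out instrument for application $i$.

Her earlier decisions carry no such mark, which suggests measuring leniency from the past alone. Farre-Mensa, Hegde and Ljungqvist (2020) do this in their study of patents. The idea is also familiar from work on sequential exogeneity in panels and time series (Chamberlain 1992; Mikusheva 2021; Mikusheva, S{\o}lvsten and Jing 2025). The questions here are whether using the order of cases is necessary, and how much precision can be guaranteed when nothing is known about how the past predicts the future.

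\section*{Estimation with Many Decision-Makers and Memory}

Index cases in the order in which they are decided, and let $y_i=\alpha+\beta x_i+\eps_i$. Assignments are independent, with known probabilities that may differ freely across cases. Caseloads may thus be unequal, and pools of examiners may overlap or change. The number of instruments $K$ grows, and so do caseloads, at any relative speed. The first-stage statistic is at least some fixed $F>1$.

A decision may depend on the current case, and on the characteristics, decisions and outcomes of all earlier cases, including those of other examiners. It may not depend on later cases. Call this \emph{no look-ahead}. The appendix adds a first-stage homoskedasticity condition, which is automatic when half the cases are treated.

\subsection*{The Limits of Leaving Out}

Call an estimator \emph{reversal-invariant} if it gives the same answer when the cases are read from last to first. Examples are 2SLS, limited information maximum likelihood, JIVE, IJIVE, FEJIV and UJIVE. So are estimators that leave out a symmetric window of cases, or one of a set of equal consecutive blocks.

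Theorem~\ref{th:rev} constructs two populations of examiners, with treatment effects $d$ and $-d$, where
\[
d=\frac{\sigma}{\sqrt{vF}} .
\]
Data from the first, read backward, have exactly the distribution of data from the second. A reversal-invariant estimator must therefore miss by at least $d$, with probability at least one half, in one of them. The construction generalizes the grudge example. There the backlog of grudges is a queue, and a stationary queue run backward is again a queue, with arrivals and departures exchanged (Burke 1956).

The error $d$ is large. With half the cases treated, it is $0.63\sigma$ at $F=10$ and $0.2\sigma$ at $F=100$, however many examiners there are. It is also the worst that can happen to 2SLS.\footnote{The version of 2SLS used here weights by the known covariance matrix of the assignment dummies.} Moreover, an examiner with memory, run backward, is an examiner who looks ahead. So if look-ahead is allowed, the same bound applies to every estimator.

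\subsection*{The Past-Only Estimator}

Suppose for concreteness that each case goes to one of $K+1$ equally likely examiners, and let $m$ be the average caseload. Just before case $i$, give each examiner the score
\[
\frac{\text{her grants so far, in excess of the overall grant rate}}{i/(K+1)+m/(F-1)} .
\]
This is her track record, shrunk as though she had decided $m/(F-1)$ more cases at the overall rate. The instrument $\ell_i$ is the score of the assigned examiner minus the average score, a recentering in the sense of Borusyak and Hull (2023). The \emph{past-only estimator} is the just-identified IV estimator that uses $\ell_i$.

This instrument is valid because scores are fixed before the assignment is drawn. Its relevance is less obvious, since examiners might reverse course at any time. But differences between examiners cannot build up without being partly predictable along the way. Lemma~\ref{lem:path} makes this precise by adapting the analysis of sequential ridge regression in Vovk (2001) and Azoury and Warmuth (2001). For every behavior, the concentration parameter of $\ell_i$ is asymptotically at least
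\[
\Lambda=K(F-1-\log F).
\]
An oracle who knew the leniencies of memoryless examiners would have $K(F-1)$. The term $K\log F$ is the cost of learning them in real time.

Theorem~\ref{th:bound} shows that no estimator can guarantee more. The minimax error distribution is normal with variance $\sigma^2/(v\Lambda)$, in every design with small leverage. A reweighted version of the past-only estimator attains it, even if examiners coordinate or change their conduct in response to past outcomes. The least favorable examiners update their leniency just as a Bayesian observer would update beliefs about a fixed leniency. This is an instance of the old difficulty of separating heterogeneity from state dependence (Heckman 1981).

Protection against memory turns out to be cheap. Since $F-1-\log F=\int_0^{F-1}t/(1+t)\,dt$ and the integrand is increasing and strictly concave,
\[
\frac{(F-1)^2}{2F}<F-1-\log F<\frac{(F-1)^2}{F}.
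\]
The minimax standard error therefore exceeds that of UJIVE under independence by less than a factor of $\sqrt2$. The increase is at most 28 percent at $F=2$, 10 percent at $F=10$, and 2 percent at $F=100$.

\section*{Heterogeneous Treatment Effects}

In applications, assignment is typically random within cells, such as art unit by year, with unknown probabilities. Exact recentering is still possible. Conditional on how many cases each examiner receives in each cell, assignment is sampling without replacement. The probability that case $i$ goes to examiner $k$ is then her share of the cell's remaining cases, which is observed. This device resembles the forward demeaning of Arellano and Bover (1995), and works for any number of cells.

Now let the effects $\beta_i$ vary, and allow any score built from earlier cases. The past-only estimator targets
\[
\beta_n=\frac{\sum_i\lambda_i\beta_i}{\sum_i\lambda_i},
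\]
where $\lambda_i$ is the covariance, across the examiners who might receive case $i$, between their scores and the decisions they would make on it at that moment. The weight is positive when the examiners who would treat $i$ have higher scores on average than those who would not. This is the average monotonicity of Frandsen, Lefgren and Leslie (2023), with the score in place of true leniency.

Random assignment does not imply this condition. Because scores are noisy, individual weights can be negative even when their expectations are positive. The confidence statements below concern $\beta_n$ with its realized weights. With constant effects, $\beta_n=\beta$.

\section*{Standard Errors}

UJIVE standard errors need extra terms because each observation enters twice, once directly and once through the instruments of other cases. With a past-only instrument, the estimation error is a martingale, with one increment for each assignment. The usual heteroskedasticity-robust formula for a just-identified regression then already accounts for noise in the instrument.

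Theorem~\ref{th:inf} gives two results. The first is a conservative confidence set that is valid in finite samples for bounded outcomes and every behavior without look-ahead. The second is that the conventional interval is asymptotically valid when the instrument is strong, no case dominates, and the estimand and conditional variance settle down. Neither result clusters, although decisions within a docket can be strongly dependent. For this estimator, GHK's rule of following the assignment process carries over to many examiners.

\section*{A Checklist for Examiners with Memory}

\noindent\emph{1. Establish the order of decisions.} No look-ahead is plausible when each case is decided before the next is seen. It is doubtful when examiners rank a pile of pending cases.

\medskip\noindent\emph{2. Build scores from earlier cases only.} Fix the tuning value $F$ in advance. Any choice gives a valid instrument. If the realized statistic is $\hat F$, the guaranteed strength in the benchmark is $K[(1-1/F)\hat F-\log F]$.

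\medskip\noindent\emph{3. Recenter with the assignment probabilities.} Residualizing scores on cell effects in the full sample would bring later decisions back into the instrument.

\medskip\noindent\emph{4. Report non-clustered standard errors, and compare with UJIVE.} A large gap points to memory, or to the two estimators weighting heterogeneous effects differently.

\section*{Conclusion}

Leave-out estimation relies on an assumption about examiners that random assignment does not supply. That assumption can be replaced by knowledge of the order of decisions, at a cost of less than a factor of two in variance. The exact bounds are proved only for the benchmark model, and the impossibility results describe worst cases. How much memory distorts existing estimates is an empirical question that this paper does not address.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
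Arellano, M. and O. Bover (1995). Another look at the instrumental variable estimation of error-components models. \emph{J. Econometrics} 68.

Azoury, K. and M. Warmuth (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Machine Learning} 43.

Borusyak, K. and P. Hull (2023). Nonrandom exposure to exogenous shocks. \emph{Econometrica} 91.

Burke, P. (1956). The output of a queuing system. \emph{Operations Research} 4.

Chamberlain, G. (1992). Comment: Sequential moment restrictions in panel data. \emph{J. Bus. Econ. Statist.} 10.

Chen, D., T. Moskowitz and K. Shue (2016). Decision making under the gambler's fallacy. \emph{Quart. J. Econ.} 131.

de la Pe\~na, V., M. Klass and T. Lai (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.} 32.

Delyon, B. (2009). Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14.

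Dubins, L. and L. Savage (1965). A Tchebycheff-like inequality for stochastic processes. \emph{PNAS} 53.

Farre-Mensa, J., D. Hegde and A. Ljungqvist (2020). What is a patent worth? \emph{J. Finance} 75.

Frandsen, B., L. Lefgren and E. Leslie (2023). Judging judge fixed effects. \emph{Amer. Econ. Rev.} 113.

Frandsen, B., E. Leslie and S. McIntyre (2025). Cluster jackknife instrumental variables estimation. \emph{Rev. Econ. Statist.}

Goldsmith-Pinkham, P., P. Hull and M. Koles\'ar (2026). Leniency designs: An operator's manual. \emph{J. Econ. Perspect.} 40(3). arXiv:2511.03572.

Hall, P. and C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Heckman, J. (1981). Heterogeneity and state dependence. In \emph{Studies in Labor Markets}. Univ. of Chicago Press.

Koles\'ar, M. (2013). Estimation in an instrumental variables model with treatment effect heterogeneity. Working paper.

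Koles\'ar, M., P. Min, W. Wang and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.

Lai, T. and D. Siegmund (1983). Fixed accuracy estimation of an autoregressive parameter. \emph{Ann. Statist.} 11.

Mikusheva, A. (2021). Many weak instruments in time series econometrics. Working paper.

Mikusheva, A., M. S{\o}lvsten and B. Jing (2025). Estimation and exclusion restrictions in clustered linear models. arXiv:2508.12860.

Mikusheva, A. and L. Sun (2022). Inference with many weak instruments. \emph{Rev. Econ. Stud.} 89.

Simonsohn, U. and F. Gino (2013). Daily horizons. \emph{Psychological Science} 24.

van der Vaart, A. and J. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Vovk, V. (2001). Competitive on-line statistics. \emph{Int. Statist. Rev.} 69.

Yap, L. (2025). Inference with many weak instruments and heterogeneity. Working paper.

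Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}.
\par}

\appendix
\section{Derivations}

\subsection*{The Benchmark}

The assignments $k_1,\dots,k_n$ are independent with known distributions. Let $z_i$ be the vector of examiner dummies, let $p_i=E[z_i]$, and let $K$ be the rank of $\Sigma=\sum_i\var(z_i)$. Working in the range of $\Sigma$, identified with $\mathbb R^K$, put
\[
u_i=\Sigma^{-1/2}(z_i-p_i),\qquad C_i=E[u_iu_i'],\qquad\text{so that}\quad \sum_iC_i=I .
\]
The leverage $h$ is the largest possible value of any $\|u_i\|^2$. Fix a sequence of designs with $K\to\infty$ and $h\to0$. In the \emph{simple lottery}, each $k_i$ is uniform on $K+1$ examiners. Then $u_i=(z_i-p_i)/\sqrt m$ with $m=n/(K+1)$, and $h\to0$ means $m\to\infty$.

Fix $\sigma>0$, $\mu\in(0,1)$ and $F>1$, and define
\[
v=\mu(1-\mu),\qquad \xi_i=\frac{x_i-\mu}{\sqrt v},\qquad S_t=\sum_{i\le t}u_i\xi_i,\qquad \hat F=\frac{\|S_n\|^2}{K}.
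\]
Thus $\hat F$ is the first-stage statistic computed with the design covariance matrix. Let $\cA$ be the set of sequences of distributions that satisfy:
\begin{enumerate}
\item[(A1)] $y_i=\alpha+\beta x_i+\eps_i$ with $x_i\in\{0,1\}$, where $\alpha$ and $\beta$ may vary with $n$. The $\eps_i$ are iid and independent of the assignments. They have mean zero, variance tending to $\sigma^2$, and bounded fourth moment.
\item[(A2)] $\bar x\to_p\mu$ and $\hat F\ge F-o_p(1)$.
\end{enumerate}
Let $\cM\subset\cA$ consist of the sequences that also satisfy:
\begin{enumerate}
\item[(A3)] (No look-ahead.) For some filtration, $(k_i,\eps_i,x_i)$ is $\cF_i$-measurable and $(k_i,\eps_i)$ is independent of $\cF_{i-1}$.
\item[(A4)] $E[\xi_i^2\mid\cF_{i-1},k_i]\le1+o(1)$, uniformly over cases and histories.
\end{enumerate}
Condition (A4) holds if $\mu=1/2$, since then $\xi_i^2=1$. It also holds if $P(x_i=1\mid\cF_{i-1},k_i)\to\mu$ uniformly. An estimator is a function of the design and of $(k_i,x_i,y_i)_{i\le n}$. Write $E_{i-1}$ for expectation given $\cF_{i-1}$.

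Two laws of large numbers are used repeatedly. If the $e_i$ are iid with bounded fourth moment and independent of the assignments, then
\begin{equation}\label{eq:lln1}
\Big\|\sum_iu_ie_i\Big\|^2=KE[e_1^2]+o_p(K).
\end{equation}
Indeed, the left side has mean $KE[e_1^2]$ and variance at most $hKE[e_1^4]+2K(E[e_1^2])^2$. If $X_i$ is adapted, $0\le X_i\le c_n=o(K)$ and $\sum_iE[X_i]=O(K)$, then
\begin{equation}\label{eq:lln2}
\sum_i(X_i-E_{i-1}X_i)=o_p(K),
\end{equation}
because the variance is at most $c_n\sum_iE[X_i]$.

\subsection*{The Limits of Leaving Out}

Let $X=\sum_iu_i(x_i-\bar x)$, $Y=\sum_iu_i(y_i-\bar y)$ and $\hat\beta_{2SLS}=X'Y/X'X$.

\begin{theorem}\label{th:rev}
Let $d=\sigma/\sqrt{vF}$.
\begin{enumerate}
\item[(a)] For every sequence in $\cA$, $|\hat\beta_{2SLS}-\beta|\le d+o_p(1)$.
\item[(b)] In the simple lottery with $F\ge3$, there are $P^+,P^-\in\cM$, with $\beta=d$ and $\beta=-d$, in which each examiner reacts only to her own docket. For all large $n$, the reversed data under $P^+$ have the same law as the data under $P^-$. Hence every reversal-invariant estimator has $P(|\hat\beta-\beta|\ge d)\ge1/2$ under one of the two.
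\item[(c)] In the same setting, there are two members of $\cA$ for which this conclusion holds for every estimator.
\end{enumerate}
\end{theorem}

The classes grow as $F$ falls. For $1<F<3$, parts (b) and (c) therefore hold with $\sigma/\sqrt{3v}$ in place of $d$.

\begin{proof}
(a) By \eqref{eq:lln1}, $\|\sum_iu_i\|=O_p(\sqrt K)$. Hence $\|X\|\ge\sqrt{vKF}-o_p(\sqrt K)$ by (A2), and $\|Y-\beta X\|=\sigma\sqrt K+o_p(\sqrt K)$ by \eqref{eq:lln1}. Apply the Cauchy--Schwarz inequality.

(b) Replacing $x_i$ by $1-x_i$ if necessary, assume $\mu\ge1/2$. Then $v(F-1)\ge1-\mu$.

\emph{Step 1: a step distribution.} Choose $N$ and a symmetric distribution $Q$ with positive mass on each point of $\{-N,\dots,N\}$, such that
\[
\sum_{w\text{ even}}Q_w=\mu,\qquad \sum_ww^2Q_w=v(F-1).
\]
If $v(F-1)=1-\mu$, take $N=1$. Otherwise take $N$ large. The symmetric positive distributions meeting the first condition form a convex set. Their second moments come arbitrarily close to $1-\mu$ and also exceed $(N-1)^2$, so one of them meets the second condition.

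\emph{Step 2: a reversible chain.} Let $\delta=m^{-1/4}$, and let $\pi(q)\propto e^{-\delta|q|}$ be a distribution on the integers. Set $Q_w=0$ and $J_w=0$ for $|w|>N$. For $w=N,N-1,\dots,0$ define
\[
J_w(q)=\begin{cases}
(Q_w+Q_{w+1})\,\pi(q)-J_{w+1}(q),& w\text{ odd},\\
(Q_w+Q_{w+1})\,\pi(q+w)-J_{w+1}(q-1),& w\text{ even},
\end{cases}
\]
and set $J_{-w}(q)=J_w(q-w)$ for $w>0$. Bounded shifts change $\pi$ by a factor $1+O(\delta)$. By induction, $J_w(q)=\pi(q)(Q_w+O(\delta))$ uniformly in $q$. So $J_w>0$ for $|w|\le N$ once $n$ is large. Moreover,
\begin{align}
J_w(q)&=J_{-w}(q+w)&&\text{for all }w,\label{eq:balance}\\
J_j(q)+J_{j+1}(q)&=(Q_j+Q_{j+1})\,\pi(q)&&\text{for all odd }j.\label{eq:pairs}
\end{align}
For $j>0$, \eqref{eq:pairs} is the odd line of the recursion. For $j=-w-1<0$, its left side is $J_{w+1}(q-w-1)+J_w(q-w)$, and the claim is the even line evaluated at $q-w$. Summing \eqref{eq:pairs} gives $\sum_wJ_w(q)=\pi(q)$. Thus moving from $q$ to $q+w$ with probability $J_w(q)/\pi(q)$ defines a Markov chain. By \eqref{eq:balance}, it is reversible with stationary law $\pi$.

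\emph{Step 3: the examiners.} Cases have iid odd-valued types $j_i$, independent of the assignments, with $P(j_i=j)=Q_j+Q_{j+1}$. This is the law of $w-1\{w\text{ even}\}$ under $Q$. By symmetry, $w$ and $1\{w\text{ even}\}$ are uncorrelated under $Q$. So $j_i$ has mean $-\mu$ and variance $v(F-1)+v=vF$.

Each examiner starts in an independent state drawn from $\pi$. In state $q$, she treats a case of type $j$ with probability $J_{j+1}(q)/(J_j(q)+J_{j+1}(q))$. She then adds $w_i=j_i+x_i$ to her state. By \eqref{eq:pairs}, her state follows the chain of Step 2, and $x_i=1\{w_i\text{ even}\}$. Under $P^\pm$, let
\[
y_i=\pm d\,w_i=\mp d\mu\pm d\,x_i\pm d\,(j_i+\mu).
\]
The effect is $\pm d$, and the errors are iid and bounded with variance $d^2vF=\sigma^2$. So (A1) and (A3) hold. Since $P(x_i=1\mid\cF_{i-1},k_i)=\mu+O(\delta)$, condition (A4) holds and $\bar x\to_p\mu$.

To check $\hat F$, write $\sqrt v\,S_n=\sum_iu_iw_i-\sum_iu_i(j_i+\mu)$. The sum of $w_i$ over a docket is the final state minus the initial state, and both have law $\pi$. Therefore
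\[
E\Big\|\sum_iu_iw_i\Big\|^2\le\frac{4(K+1)}{m}\sum_qq^2\pi(q)=O\Big(\frac{K}{m\delta^2}\Big)=o(K).
\]
Now \eqref{eq:lln1} gives $\hat F\to_pF$, so $P^\pm\in\cM$.

\emph{Step 4: reversal.} The assignment sequence is iid, so its law is unchanged by reversal. Given the assignments, the examiners' chains are independent, stationary and reversible. Hence each examiner's steps, read backward, have the law of the negatives of her steps read forward. It follows that $(k_i,w_i)_{i=n,\dots,1}$ has the law of $(k_i,-w_i)_{i=1,\dots,n}$. Negating $w_i$ preserves $x_i$ and negates $y_i$, which proves the equality of laws. A reversal-invariant estimator thus has the same law under $P^+$ and $P^-$. One of the events $\hat\beta\le0$ and $\hat\beta\ge0$ has probability at least $1/2$.

(c) Reverse the order of all cases in $P^+$. This preserves (A1), (A2) and $\beta=d$, and yields the same data distribution as $P^-$.
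\end{proof}

\subsection*{The Past-Only Estimator}

Let $\kappa=1/(F-1)$ and define
\[
G_i=\kappa I+\sum_{j\le i}C_j,\qquad A_i=G_i^{-1},\qquad \ell_i=u_i'A_iS_{i-1},\qquad b_i=S_{i-1}'A_iC_iA_iS_{i-1}.
\]
Under (A3), $E_{i-1}\ell_i=0$ and $E_{i-1}\ell_i^2=b_i$. The past-only estimator is
\[
\hat\beta_{PO}=\frac{\sum_i\ell_i(y_i-\bar y)}{\sum_i\ell_i(x_i-\bar x)} .
\]
With $D_t=\sum_{i\le t}\ell_i\xi_i$ and $B_t=\sum_{i\le t}b_i$, its realized concentration parameter is $D_n^2/B_n$.

Two matrix identities will be needed. First, $A_{i-1}-A_i=A_iC_iA_i+A_iC_iA_{i-1}C_iA_i$. Second, $\log\det G_n-\log\det G_0=K\log F$. Since $C_i\preceq hI$, $G_{i-1}\succeq\kappa I$ and $\log\det$ is concave,
\begin{gather}
A_iC_iA_i\preceq A_{i-1}-A_i\preceq(1+h/\kappa)A_iC_iA_i,\label{eq:ric}\\
\tr(A_iC_i)\le\log\det G_i-\log\det G_{i-1}\le\tr(A_{i-1}C_i)\le(1+h/\kappa)\tr(A_iC_i).\label{eq:logdet}
\end{gather}
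Summing over $i$ gives
\begin{equation}\label{eq:sums}
\sum_iA_iC_iA_i\preceq\frac I\kappa,\qquad
\sum_i\tr(A_iC_iA_i)=\frac{K+o(K)}{\kappa(\kappa+1)},\qquad
\sum_i\tr(A_iC_i)=K\log F+o(K).
\end{equation}

\begin{lemma}\label{lem:path}
Let $T=\sum_{i\le n}\xi_i^2u_i'A_iu_i$. For every realization and every $t$,
\[
2D_t-B_t\ge(1-1/F)\|S_t\|^2-T .
\]
For every sequence in $\cM$, $T\le K\log F+o_p(K)$.
\end{lemma}

\begin{proof}
Expanding $S_i=S_{i-1}+u_i\xi_i$ and using \eqref{eq:ric},
\[
S_i'A_iS_i\le S_{i-1}'A_{i-1}S_{i-1}-b_i+2\ell_i\xi_i+\xi_i^2u_i'A_iu_i .
\]
Sum over $i\le t$ and use $A_t\succeq A_n=(1-1/F)I$. The bound on $T$ follows from (A4), \eqref{eq:lln2} and \eqref{eq:sums}.
\end{proof}

\begin{theorem}\label{th:bound}
Let $\Lambda=K(F-1-\log F)$ and $s_n=\sigma/\sqrt{v\Lambda}$.
\begin{enumerate}
\item[(a)] For every sequence in $\cM$, $D_n^2/B_n\ge\Lambda-o_p(K)$ and $\hat\beta_{PO}-\beta=O_p(s_n)$.
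\item[(b)] For every $c>0$,
\[
\inf_{\hat\beta}\ \sup_{P\in\cM}\ \limsup_{n\to\infty}\ P\big(|\hat\beta-\beta|>c\,s_n\big)=2\Phi(-c),
\]
where the infimum is over all sequences of estimators. One estimator, which depends only on the data, the design, $\mu$ and $F$, attains it for all $c$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Lemma~\ref{lem:path} and (A2) give $2D_n-B_n\ge\Lambda-o_p(K)$. The first claim follows from $D_n^2/B_n\ge2D_n-B_n$. For the second, let $M=\sum_i\ell_i\eps_i$ and $U=\sum_i\ell_i$, so that
\begin{equation}\label{eq:err}
\hat\beta_{PO}-\beta=\frac{M-\bar\eps\,U}{\sqrt v\,D_n-(\bar x-\mu)U}.
\end{equation}
Both $M$ and $U$ are martingales, with predictable variations $\var(\eps_1)B_n$ and $B_n$. A square-integrable martingale started at zero, with predictable variation $V_t$, ever reaches $a+a'V_t$ with probability at most $1/(1+aa')$ for $a,a'>0$ (Dubins and Savage 1965). Taking $a=C\sqrt\Lambda$ and $a'=C/\sqrt\Lambda$ with $C$ large shows that $|M|+|U|=O_p\big((B_n+\Lambda)/\sqrt\Lambda\big)$. Since $D_n\ge(B_n+\Lambda)/2-o_p(K)$, the claim follows.
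\end{proof}

The upper bound in (b) needs more, because $B_n$ may be random and may depend on $M$. The remedy is to rescale the instrument by online gradient steps (Zinkevich 2003) and to stop at a fixed level of information (Lai and Siegmund 1983).

\begin{proof}[Proof of the upper bound in (b)]
\emph{Step 1: the estimator.} Let $\zeta=h+1/K$, $\Gamma=\zeta^{-1/8}$ and $\eta=1/(K\sqrt\zeta)$. Set $\gamma_1=0$ and $r_i=\ell_i\xi_i-\gamma_ib_i$, and let $\gamma_{i+1}$ be the point of $[0,\Gamma]$ nearest to $\gamma_i+\eta r_i$. Let $\tau$ be the first $t$ at which
\[
\sum_{i\le t}\gamma_i^2b_i\ge\Lambda,\qquad\text{or}\quad\|S_t\|^2\ge KF,\qquad\text{or}\quad B_t\ge4KF,\qquad\text{or}\quad t=n .
\]
The estimator $\hat\beta^*$ is $\hat\beta_{PO}$ with $\ell_i$ replaced by $\ell_i^*=\gamma_i\ell_i1\{i\le\tau\}$. Write
\[
D^*=\sum_i\ell_i^*\xi_i,\qquad B^*=\sum_{i\le\tau}\gamma_i^2b_i,\qquad R=\sum_{i\le\tau}r_i .
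\]
For $i\le\tau$, both $\ell_i^2$ and $b_i$ are at most $\omega=hKF/\kappa^2$, and $\Gamma^2\omega=o(K)$. Hence $B^*\le\Lambda+o(K)$ and $B_\tau=O(K)$ on every path.

\emph{Step 2: the first stage.} For $\gamma\in[0,\Gamma]$, projection gives $(\gamma_{i+1}-\gamma)^2\le(\gamma_i-\gamma)^2+2\eta(\gamma_i-\gamma)r_i+\eta^2r_i^2$. Also $E\sum_{i\le\tau}r_i^2\le2(1/v+\Gamma^2\omega)E[B_\tau]=O(\Gamma^2\zeta K^2)$. Therefore
\[
\sum_{i\le\tau}(\gamma-\gamma_i)r_i\le\frac{\Gamma^2}{2\eta}+\frac\eta2\sum_{i\le\tau}r_i^2=O_p(\Gamma^2\sqrt\zeta\,K)=o_p(K).
\]
Since $\sum_{i\le\tau}\gamma_ir_i=D^*-B^*$, the choices $\gamma=0$ and $\gamma=\Gamma$ give
\begin{equation}\label{eq:cal}
D^*\ge B^*+\Gamma\max(R,0)-o_p(K).
\end{equation}
Next,
\begin{equation}\label{eq:R}
2\max(R,0)\ge\Lambda-B^*-o_p(K).
\end{equation}
To see this, consider each reason for stopping. If $B^*\ge\Lambda$, there is nothing to prove. If $\|S_\tau\|^2\ge KF$ or $\tau=n$, then $2\gamma_i\le1+\gamma_i^2$ gives $2R\ge2D_\tau-B_\tau-B^*$, and Lemma~\ref{lem:path} and (A2) apply. If $B_\tau\ge4KF$, then $2\gamma_i\le\frac12+2\gamma_i^2$ and Lemma~\ref{lem:path} give
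\[
2R\ge2D_\tau-B_\tau/2-2B^*\ge2KF-T-2B^* .
\]
This suffices because $T+B^*+\Lambda\le K\log F+2\Lambda+o_p(K)\le2KF+o_p(K)$.

\emph{Step 3: the error.} Let $M^*=\sum_i\ell_i^*\eps_i$. Both $M^*$ and $\sum_i\ell_i^*$ have variance $O(K)$. As in \eqref{eq:err},
\begin{equation}\label{eq:errstar}
\frac{\hat\beta^*-\beta}{s_n}=\frac{M^*/(\sigma\sqrt\Lambda)+o_p(1)}{D^*/\Lambda+o_p(1)} .
\end{equation}
For the analysis only, append to $M^*$ a further $n$ conditionally independent centered normal increments, each with variance $\sigma^2\max(\Lambda-B^*,0)/n$. Call the sum $M^{**}$. Its predictable variation is $\sigma^2\Lambda+o(K)$. The fourth moments of its increments sum to $O(\Gamma^2\omega K+K^2/n)=o(K^2)$. The martingale central limit theorem (Hall and Heyde 1980, Corollary 3.1) gives $M^{**}/(\sigma\sqrt\Lambda)\Rightarrow\mathcal N(0,1)$.

Fix $a\in(0,1)$. On the event $B^*<(1-a)\Lambda$, inequalities \eqref{eq:cal} and \eqref{eq:R} give $D^*/\Lambda\ge\Gamma a/4$ outside an event of vanishing probability. As $\Gamma\to\infty$, \eqref{eq:errstar} is $o_p(1)$ there. On the complement, $D^*/\Lambda\ge1-a-o_p(1)$ by \eqref{eq:cal}, and $(M^{**}-M^*)/(\sigma\sqrt\Lambda)$ has conditional variance at most $a$. By Chebyshev's inequality,
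\[
\limsup_nP(|\hat\beta^*-\beta|>cs_n)\le2\Phi\big(-c(1-a)+a^{1/3}\big)+a^{1/3}.
\]
Let $a\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in (b)]
By scaling, take $\sigma=1$.

\emph{Step 1: the examiners.} Let $\delta=h^{1/4}$ and $\theta_0=0$. Define recursively, as functions of the assignments and decisions,
\[
\tilde f_i=u_i'\theta_{i-1},\qquad f_i=\max(-\delta,\min(\tilde f_i,\delta)),\qquad e_i=\xi_i-f_i,\qquad\theta_i=\theta_{i-1}+A_iu_ie_i .
\]
Under $P_0$, given the past and $k_i$, case $i$ is treated with probability $g_i=\mu+\sqrt v f_i$. The $y_i$ are iid standard normal and independent of all assignments and decisions. Given $(\cF_{i-1},k_i)$, the bounded variable $e_i$ then has mean zero and variance $1+O(\delta)$. Steps 2 and 3 show that under $P_0$,
\begin{equation}\label{eq:targets}
\sum_if_i^2=\Lambda+o_p(K),\qquad\hat F\to_pF .
\end{equation}

\emph{Step 2: moments.} By \eqref{eq:sums}, for any unit vector $a$ the martingale $a'\theta_i$ has uniformly bounded predictable variation. Its increments are also uniformly bounded. Hence $E[\theta_i\theta_i']\preceq CI$, and $E(a'\theta_i)^4\le C$ by Rosenthal's inequality (Hall and Heyde 1980, Theorem 2.12). As $u_i$ is independent of $\theta_{i-1}$,
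\begin{equation}\label{eq:clip}
\sum_iE\tilde f_i^2=O(K),\qquad
\sum_iE\big[\tilde f_i^21\{|\tilde f_i|>\delta\}\big]\le\frac C{\delta^2}\sum_iE\|u_i\|^4\le\frac{ChK}{\delta^2}=o(K).
\end{equation}

\emph{Step 3: proof of \eqref{eq:targets}.} Expanding $\|\theta_i\|^2$ and $\theta_i'G_i\theta_i$ and summing over $i$,
\begin{align*}
\|\theta_n\|^2&=\sum_ie_i^2\|A_iu_i\|^2+2\sum_i\theta_{i-1}'A_iu_ie_i,\\
(\kappa+1)\|\theta_n\|^2&=\sum_i\theta_{i-1}'C_i\theta_{i-1}+\sum_ie_i^2u_i'A_iu_i+2\sum_i\tilde f_ie_i .
\end{align*}
The last sum in each line is a martingale with variance $O(K)$, by Step 2 and \eqref{eq:sums}. Applying \eqref{eq:lln2} and \eqref{eq:sums} to the sums containing $e_i^2$ gives
\[
\|\theta_n\|^2=\frac{K}{\kappa(\kappa+1)}+o_p(K),\qquad
\sum_iE_{i-1}\tilde f_i^2=\frac K\kappa-K\log F+o_p(K)=\Lambda+o_p(K).
\]
By \eqref{eq:clip}, the second relation also holds with $f_i$ in place of $\tilde f_i$. Then \eqref{eq:lln2} gives the first part of \eqref{eq:targets}.

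For the second part, $\sum_{i>j}C_i=G_n-G_j$ implies
\[
\sum_iu_ie_i+\sum_iC_i\theta_{i-1}=\sum_jG_nA_ju_je_j=(\kappa+1)\theta_n .
\]
Since $C_i\theta_{i-1}=E_{i-1}[u_i\tilde f_i]$, it follows that
\[
S_n-(\kappa+1)\theta_n=\sum_i\big(u_if_i-E_{i-1}[u_if_i]\big)+\sum_iE_{i-1}\big[u_i(f_i-\tilde f_i)\big].
\]
The first sum has expected squared norm at most $h\sum_iEf_i^2=o(K)$. For every unit vector $a$, $\sum_ia'C_ia=1$. So by Cauchy--Schwarz, the squared norm of the second sum is at most $\sum_iE_{i-1}(f_i-\tilde f_i)^2$, which is $o_p(K)$ by \eqref{eq:clip}. Hence $\hat F\to_p(\kappa+1)/\kappa=F$.

\emph{Step 4: nearby effects.} Fix $t\in\mathbb R$ and let $\beta=ts_n$. With $\phi$ the standard normal density, put
\[
\phi_x(\eps)=\phi(\eps+\beta(x-\mu)),\qquad\bar\phi=\mu\phi_1+(1-\mu)\phi_0,\qquad\rho=(\phi_1-\phi_0)/\bar\phi .
\]
Note that $|\rho|\le1/v$. Under $P_t$, draw the $\eps_i$ iid from $\bar\phi$, which has mean zero and variance $1+v\beta^2\to1$. Given the past, $k_i$ and $\eps_i$, treat case $i$ with probability
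\[
\frac{g_i\phi_1(\eps_i)}{g_i\phi_1(\eps_i)+(1-g_i)\phi_0(\eps_i)},
\]
and let $y_i=\beta(x_i-\mu)+\eps_i$. Conditions (A1) and (A3) hold, and $t=0$ gives $P_0$.

The denominator in the last display equals $\bar\phi(\eps_i)(1+\sqrt vf_i\rho(\eps_i))$. Given past observations and $k_i$, the density of $(x_i,y_i)$ is therefore
\[
g_i^{x_i}(1-g_i)^{1-x_i}\phi(y_i)\,L_i,\qquad L_i=\frac1{1+\sqrt vf_i\,\rho(y_i-\beta(x_i-\mu))} .
\]
Thus the likelihood ratio of $P_t$ to $P_0$ is $\prod_iL_i$. Since $L_i=1+O(\delta)$ uniformly, the conditional treatment probability under $P_t$ is $\mu+O(\delta)$. This gives (A4) and $\bar x\to_p\mu$.

\emph{Step 5: local asymptotic normality.} With $a=\log(\phi_1/\phi_0)=-\beta\eps+O(\beta^2)$, one has $\rho=(e^a-1)/(1-\mu+\mu e^a)=a+O(a^2)$ uniformly in $a$. It follows that
\[
L_i-1=t\Lambda^{-1/2}f_i(y_i+\chi_i),\qquad|\chi_i|\le C(\delta+|\beta|)(1+y_i^2).
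\]
Under $P_0$, both $L_i-1$ and $f_iy_i$ are martingale differences, and hence so is $f_i\chi_i$. By \eqref{eq:clip}, $\sum_iE[f_i^2\chi_i^2]=o(K)$. Given the assignments and decisions, $\Delta_n=\Lambda^{-1/2}\sum_if_iy_i$ is normal with variance $\sum_if_i^2/\Lambda$. So $\Delta_n\Rightarrow\mathcal N(0,1)$ by \eqref{eq:targets}. Also $\sum_if_i^2(y_i^2-1)$ has variance $O(\delta^2K)$. Hence $\sum_i(L_i-1)=t\Delta_n+o_p(1)$ and $\sum_i(L_i-1)^2\to_pt^2$. As $\max_i|L_i-1|\to0$,
\[
\log\prod_iL_i=t\Delta_n-t^2/2+o_p(1)\qquad\text{under }P_0 .
\]
In particular, $P_t$ is contiguous to $P_0$. So $\hat F\to_pF$ under $P_t$, and $P_t\in\cM$.

Given such an expansion for every $t$, the local asymptotic minimax theorem (van der Vaart and Wellner 1996, Theorem 3.11.5) states that any estimators $\hat t$ satisfy
\[
\sup_{H\subset\mathbb R\text{ finite}}\ \liminf_n\ \max_{t\in H}P_t(|\hat t-t|>c)\ge2\Phi(-c).
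\]
Take $\hat t=\hat\beta/s_n$. For finite $H$, $\liminf_n\max_{t\in H}$ is at most $\max_{t\in H}\limsup_n$, which gives the bound.
\end{proof}

\subsection*{Heterogeneous Effects and Inference}

Now drop (A1)--(A4) and the independence of assignments. Let $x_i(k)\in\{0,1\}$ be the decision that examiner $k$ would make on case $i$ when it arrives. Let $y_i(0),y_i(1)\in[0,1]$ be potential outcomes, and let $\beta_i=y_i(1)-y_i(0)$. The data are $x_i=x_i(k_i)$ and $y_i=y_i(x_i)$. The researcher chooses bounded scores $g_i(k)$ and predictions $\hat x_i,\hat y_i\in[0,1]$, such as means over earlier cases in the cell.

Let $\cG_i$ be an increasing sequence of $\sigma$-fields, describing the situation just before case $i$ is assigned. Assume that the earlier data and $x_i(\cdot)$, $y_i(\cdot)$, $g_i(\cdot)$, $\hat x_i$, $\hat y_i$ are $\cG_i$-measurable. Assume also that the researcher can compute $p_i(k)=P(k_i=k\mid\cG_i)$.

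This covers unknown probabilities. Suppose assignments are iid or completely randomized within cells, independently across cells and independently of case characteristics and decision rules. Include those characteristics and rules in $\cG_1$, together with the examiner-by-cell caseloads. All assignment sequences with these caseloads are equally likely. So $p_i(k)$ is the fraction of the cases $j\ge i$ in the cell of $i$ that go to examiner $k$.

Define $\ell_i(k)=g_i(k)-\sum_{k'}p_i(k')g_i(k')$, $\ell_i=\ell_i(k_i)$ and $b_i=E[\ell_i^2\mid\cG_i]$. With $\dot x_i=x_i-\hat x_i$ and $\dot y_i=y_i-\hat y_i$, let
\[
\hat\beta=\frac{\sum_i\ell_i\dot y_i}{\sum_i\ell_i\dot x_i},\qquad
\widehat{se}=\frac{\big(\sum_i\ell_i^2(\dot y_i-\hat\beta\dot x_i)^2\big)^{1/2}}{|\sum_i\ell_i\dot x_i|},\qquad
\lambda_i=\sum_kp_i(k)\ell_i(k)x_i(k),
\]
and $\beta_n=\sum_i\lambda_i\beta_i/\sum_i\lambda_i$. Part (a) below uses an inequality of Delyon (2009) and the method of mixtures of de la Pe\~na, Klass and Lai (2004).

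\begin{theorem}\label{th:inf}
\begin{enumerate}
\item[(a)] Fix $q>0$ and $\alpha\in(0,1)$, and let $V=q+\sum_i(\ell_i^2+2b_i)/3$. With probability at least $1-\alpha$, either $\sum_i\lambda_i=0$ or $\beta_n$ lies in
\[
\Big\{\beta:\ \Big|\sum_i\ell_i(\dot y_i-\beta\dot x_i)\Big|\le(1+|\beta|)\sqrt{V\log\big(4V/(q\alpha^2)\big)}\Big\}.
\]
\item[(b)] Suppose there are constants $a_n>0$ and bounded constants $\bar\beta_n$ such that $\beta_n-\bar\beta_n\to_p0$, $\sum_i\lambda_i/a_n\to_p\infty$, $\sum_ib_i=O_p(a_n^2)$, $\max_{i,k}|\ell_i(k)|=o_p(a_n)$, and
\[
a_n^{-2}\sum_i\var\big(\ell_i(\dot y_i-\bar\beta_n\dot x_i)\mid\cG_i\big)\to_p1 .
\]
Then $\liminf_nP(|\hat\beta-\beta_n|\le c\,\widehat{se})\ge1-2\Phi(-c)$ for every $c>0$. The probability converges to $1-2\Phi(-c)$ if $\sum_i\lambda_i^2(\beta_i-\bar\beta_n)^2=o_p(a_n^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $E[\ell_i\mid\cG_i]=0$ and $y_i=y_i(0)+\beta_ix_i$, the conditional means of $\ell_i\dot x_i$ and $\ell_i\dot y_i$ are $\lambda_i$ and $\lambda_i\beta_i$. So $M_x=\sum_i(\ell_i\dot x_i-\lambda_i)$ and $M_y=\sum_i(\ell_i\dot y_i-\lambda_i\beta_i)$ are martingales, and
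\begin{equation}\label{eq:decomp}
\sum_i\ell_i(\dot y_i-\beta_n\dot x_i)=M_y-\beta_nM_x .
\end{equation}

(a) For all real $s$, $e^{s-s^2/6}\le1+s+s^2/3$. Indeed, the logarithm of the right side minus that of the left vanishes at zero and has derivative $s^3/(9+9s+3s^2)$. Apply this with $s=\theta\ell_i\dot y_i$ for real $\theta$, and use $|\dot y_i|\le1$:
\[
E\big[\exp(\theta\ell_i\dot y_i-\theta^2\ell_i^2/6)\mid\cG_i\big]\le\exp(\theta\lambda_i\beta_i+\theta^2b_i/3).
\]
Iterating gives $E\exp(\theta M_y-\theta^2(V-q)/2)\le1$. Integrating over $\theta\sim\mathcal N(0,1/q)$ gives $E[\sqrt{q/V}\exp(M_y^2/(2V))]\le1$. By Markov's inequality, $M_y^2\le V\log(4V/(q\alpha^2))$ with probability at least $1-\alpha/2$. The same holds for $M_x$, and \eqref{eq:decomp} gives the claim.

(b) A martingale with predictable variation $O_p(c_n^2)$ is $O_p(c_n)$, by stopping and Chebyshev's inequality, and likewise with $o_p$. Hence $M_x=O_p(a_n)$. Let $W_i=\ell_i(\dot y_i-\bar\beta_n\dot x_i)$. The $W_i$ have predictable bounds that are uniformly $o_p(a_n)$, so the conditional Lindeberg condition holds. The martingale central limit theorem gives $(M_y-\bar\beta_nM_x)/a_n\Rightarrow\mathcal N(0,1)$. By \eqref{eq:decomp},
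\[
a_n^{-1}\Big(\sum_i\ell_i\dot x_i\Big)(\hat\beta-\beta_n)\Rightarrow\mathcal N(0,1).
\]
Since $\sum_i\ell_i\dot x_i/a_n\to_p\infty$, also $\hat\beta-\bar\beta_n\to_p0$.

The martingales $\sum_i(\ell_i^2-b_i)$ and $\sum_i(W_i^2-E[W_i^2\mid\cG_i])$ have predictable variation at most $C\max_{i,k}\ell_i(k)^2\sum_ib_i=o_p(a_n^4)$. So $\sum_i\ell_i^2=O_p(a_n^2)$, and
\[
\sum_i\ell_i^2(\dot y_i-\hat\beta\dot x_i)^2=\sum_iE[W_i^2\mid\cG_i]+o_p(a_n^2)=a_n^2+\sum_i\lambda_i^2(\beta_i-\bar\beta_n)^2+o_p(a_n^2).
\]
Both claims follow.
\end{proof}

\end{document}
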